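\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{div}}

\title[Non-rigidity of soap films with two sheets]{The Convex Curves and Scherk Uniqueness Conjectures Fail for Soap Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that two ellipses in parallel planes can bound minimal surfaces of arbitrarily large genus once the triple junctions of soap films are allowed. One junction curve is enough. This answers a question of Bernstein and Maggi. We also show that the uniqueness of Scherk's surfaces is lost: every bi-infinite binary sequence is realized by a complete soap film with the area growth of two planes.
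\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Smooth minimal surfaces in $\R^3$ with only two sheets are very rigid. The model result is Schoen's characterization of the catenoid \cite{Schoen}. Bernstein and Maggi \cite{BM} extended it, under an orientability assumption, to surfaces with the singularities of soap films. They found just one new example, the \emph{$Y$-catenoid}, which consists of two catenoidal ends and a flat disk meeting at $120^\circ$ along a circle. Their work suggests the following question.

\medskip

\emph{Must a soap film with two sheets be as simple as a smooth minimal surface with two sheets?}

\medskip

We prove that the answer is no, both for compact and for complete surfaces. Our examples are two sheets joined by a row of small necks, some modeled on the catenoid and some on the $Y$-catenoid. The new behavior comes from mixing the two kinds.

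\subsection{Two conjectures of Meeks}
The \textbf{convex curves conjecture} \cite{Meeks} asserts that a compact connected minimal surface bounded by two convex curves in parallel planes is an annulus. Such annuli were described by Shiffman \cite{Shiffman} and by Meeks and White \cite{MWhite}, and Ekholm, White and Wienholtz \cite{EWW} proved embeddedness in every genus. Schoen \cite{Schoen} proved the conjecture for boundaries with two vertical planes of symmetry, and Ros \cite{Ros} proved it when one curve is a vertical translate of the other. Traizet \cite{TrConvex} excluded any given positive genus for fixed curves with a common vertical plane of symmetry, provided their planes are close enough. See \cite{Tkachev} for a recent account.

The \textbf{Scherk uniqueness conjecture} \cite{Meeks} concerns connected, properly embedded minimal surfaces $\Sigma$ whose density at infinity,
\[
\Theta_\infty(\Sigma)=\lim_{r\to\infty}\frac{\operatorname{Area}(\Sigma\cap\{|\mathbf x|<r\})}{\pi r^2},
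\]
equals two. It asserts that $\Sigma$ is a catenoid or a singly periodic Scherk surface. Meeks and Wolf \cite{MWolf} proved it for surfaces with an infinite symmetry group, and Bi \cite{Bi} recently proved it in full. In particular, two crossing planes have only one smooth desingularization, up to similarity.

\subsection{Plateau surfaces and cell structures}
We use the terminology of \cite{BM}. A \textbf{minimal Plateau surface} is a closed set $\Sigma\subset\R^3$ which has zero mean curvature on its regular part and is locally $C^{1,\alpha}$-diffeomorphic to a plane, a half-plane, the cone $Y$ or the cone $T$, by a map whose differential at the base point is an isometry. Here $Y$ is the union of three half-planes meeting at $120^\circ$, and $T$ is the cone over the edges of a regular tetrahedron. These are the singularities of soap films \cite{Taylor}. Our examples have no $T$-points.

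Suppose $U$ is open and $\pa\Sigma\subset\pa U$. If $\Sigma$ \textbf{defines a cell structure} in $U$, in the sense of \cite{BM}, then the different local sides of $\Sigma$ at any point of $\Sigma\cap U$ lie in different components of $U\setminus\Sigma$.

Under this condition, Bernstein and Maggi proved that a connected minimal Plateau surface spanning a horizontal convex curve and a vertical translate of it is an annulus, or an annulus with one disk attached. They asked whether every singular minimal Plateau surface spanning two convex curves in parallel planes has the latter topology \cite[Question 5.5]{BM}. They also asked whether two curves in parallel planes, convex or not, can bound a minimal Plateau surface without a cell structure \cite[Question 5.2]{BM}.

\subsection{Main results}
Let $D_\pm=\{(x,y):|y|<\omega_\pm(x)\}$ be bounded convex domains with smooth boundaries, both containing the origin, such that
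\begin{equation}\label{hyp}
(\omega_+\omega_-)'(0)=0,\qquad \omega_+'(0)\neq0,\qquad \omega_+(0)\ne\omega_-(0).
\end{equation}
The equality only places the origin at the maximum of $\omega_+\omega_-$, and the other two conditions are generic. For example, \eqref{hyp} holds for the ellipses
\[
D_+=\{(x-1)^2+y^2<4\},\qquad D_-=\{(x+1)^2+y^2/4<4\}.
\]
We stretch the domains and put their boundaries in two nearby planes:
\[
\Gamma_\pm=\{(x,y,\pm h):(\eps x,y)\in\pa D_\pm\}.
\]
A word $\chi\in\{0,1\}^n$ with $n\ge2$ letters, of which $l$ are ones, is \textbf{admissible} if
\begin{equation}\label{adm}
\chi_1+\dots+\chi_i<il/n\qquad\text{for }1\le i<n.
\end{equation}
For instance, $0\cdots01\cdots1$ is admissible whenever $1\le l\le n-1$.

\begin{thm}\label{SlabThm}
Assume \eqref{hyp} and let $n_0\geq2$. For all sufficiently small $h>0$ there is $\eps_0(h)>0$ such that the following holds when $0<\eps<\eps_0(h)$.

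For each admissible word $\chi$ with $n\le n_0$ letters and $l$ ones, the convex curves $\Gamma_+$ and $\Gamma_-$ bound a compact connected minimal Plateau surface $\Sigma_\chi$. It is a surface of genus $n-1$ with $l$ disjoint disks attached along $Y$-curves. It consists of two sheets joined by a row of $n$ necks, and the $j$-th neck, counted in a direction independent of $\chi$, contains a disk exactly when $\chi_j=1$. No $\Sigma_\chi$ defines a cell structure in $\{|x_3|<h\}$.
\end{thm}

This settles the two questions just recalled. Two ellipses can bound a soap film of any positive genus with a single junction curve. If $n$ is prime, every nonconstant word has exactly one admissible cyclic rotation, namely the one starting after the maximum of $\chi_1+\dots+\chi_i-il/n$. So one pair of ellipses can bound at least $(2^n-2)/n$ different films of genus $n-1$.

Our second result is global.

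\begin{thm}\label{GlobalThm}
There is $\vartheta_0>0$ with the following property. For every $\vartheta\in(0,\vartheta_0)$ and every $\chi\in\{0,1\}^\Z$ there is a connected minimal Plateau surface $S_\chi\subset\R^3$ without boundary such that:
\begin{enumerate}
\item[(i)] $\Theta_\infty(S_\chi)=2$, and $S_\chi$ lies within bounded distance of the planes $\{x_3=\pm y\tan\vartheta\}$;
\item[(ii)] $S_\chi$ is symmetric across $\{x_3=0\}$ and meets this plane in a bi-infinite row of components, the $j$-th being a closed curve if $\chi_j=0$ and a closed disk if $\chi_j=1$.
\end{enumerate}
Two of these surfaces can be similar only if their words agree up to shift and reversal. If $\chi$ is not periodic, then no nontrivial translation preserves $S_\chi$.
\end{thm}

Thus a fixed pair of planes has a continuum of dissimilar desingularizations by soap films. Each is a stationary varifold of multiplicity one, so a classification of the stationary integral varifolds of density two in $\R^3$ has to include all of them.

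\subsection{The mechanism and earlier constructions}
In Theorem \ref{SlabThm} the necks lie in a long channel whose upper and lower half-widths $w_\pm$ vary slowly. Neighboring necks attract each other, and the wires push each neck along the channel. For a smooth neck, a conservation law shows that the push is proportional to $(\log w_+w_-)'$ in the limit of slow variation. So all smooth necks are driven to the same place, and nothing holds them apart.

The main point of the paper is that this conservation law \emph{fails} across a triple junction (Lemma \ref{InvLem}). For a neck of size $\kappa$, the relative error is only of order $\kappa^4$. Still, it drives the $Y$-necks to a different place, and in a long channel the two places are far apart. Necks of the two kinds then pull in opposite directions and keep a chain under tension. Condition \eqref{adm} says that the tension in every link is positive.

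Balancing small necks by forces goes back to Traizet \cite{TrNoSym,TrConvex}. Our matching scheme is in the spirit of \cite{MP}, and weak interactions are balanced against a slowly varying background in \cite{KW}. The conserved quantity is an invariant of the L\'opez--Ros deformation \cite{LR}.

For Theorem \ref{GlobalThm} we use the coordinates of Traizet's correspondence between minimal surfaces and hollow vortices \cite{TrHollow}. Finite and periodic families of hollow vortices are constructed in \cite{BSS,TrHollow,CWW,OW}, and non-periodic smooth minimal surfaces with infinitely many sheets in \cite{MT,CT}. Here the difficulty is that infinitely many necks on the same two sheets interact through a non-summable force. We handle it with an estimate for periodic words that does not depend on the period.

\subsection{Organization of the paper}
Section \ref{NeckSec} describes the necks. Sections \ref{SlabSec} and \ref{GlobalSec} prove Theorems \ref{SlabThm} and \ref{GlobalThm}, and are independent of each other. Section \ref{QuesSec} lists some questions. The appendix contains the fact that necks attract.

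\section{Necks with and without a disk}\label{NeckSec}

We write points of $\R^3$ as $(z,x_3)$ with $z=x+iy$, and $B_r(s)$ denotes a planar disk. If $P,Q$ are holomorphic functions of $\xi$ without common zeros, then
\begin{equation}\label{W}
dz=P^2d\xi-\overline{Q^2d\xi},\qquad dx_3=2\Re(PQ\,d\xi)
\end{equation}
locally defines a conformal minimal immersion $X=(z,x_3)$. Its conformal factor is $|P|^2+|Q|^2$ and its unit normal is
\begin{equation}\label{normal}
\mathbf N=\frac{(-2P\bar Q,\ |P|^2-|Q|^2)}{|P|^2+|Q|^2}.
\end{equation}

\subsection{An explicit family}
Let $\cH$ be the space of power series $f=\sum_{m\ge0}f_m\xi^m$ with \emph{real} coefficients and $\|f\|^2=\sum(1+m)^2f_m^2<\infty$. This is an algebra of holomorphic functions that are continuous on the closed unit disk. Throughout, $\eta>0$ is a small absolute constant.

A neck is specified by a \textbf{type} $\chi\in\{0,1\}$, a small \textbf{size} $\kappa>0$, a \textbf{center} $(s,e)$ with $s$ real, and functions $p,k\in\cH$ with
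\[
p_0=1,\qquad p_1=0,\qquad \|p-1\|+\|k\|\le\eta.
\]
Set $t=1$ if $\chi=0$ and $t=1/\sqrt3$ if $\chi=1$. Define
\[
\tau=\frac\kappa t,\qquad \hat f(\xi)=\frac{f(\tau^2/\xi)}{\xi},\qquad F(\xi)=\int_0^\xi p^2d\xi,\qquad H^\pm(\xi)=\Re\int_0^\xi\Big(pk\pm\frac{p-1}{\xi}\Big)d\xi.
\]
The map $F$ is univalent and $C^1$-close to the identity. Use \eqref{W} to define three immersions:
\begin{equation}\label{data}
\begin{aligned}
X^0&:& P^0&=\sqrt{1+t^2}\,p,& Q^0&=\sqrt{1+t^2}\,\kappa k&&\text{on }|\xi|\le\tau,\\
X^\pm&:& P^\pm&=p\mp\kappa^2\hat k,& Q^\pm&=\kappa(k\pm\hat p)&&\text{on }\tau\le|\xi|\le1,
\end{aligned}
\end{equation}
normalized by $X^0(0)=(s,e)$ and $X^\pm(\tau)=X^0(\tau)$. As the next proof shows, $X^\pm$ solve Bj\"orling problems along the boundary of $X^0$. The \textbf{neck} is the union of the images of $X^+$ and $X^-$, together with that of $X^0$ if $\chi=1$.

\begin{lem}\label{NeckLem}
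The following hold for $\eta$ and $\kappa$ small.
\begin{enumerate}
\item[(i)] The maps $X^0,X^\pm$ are single-valued embeddings, symmetric under $y\mapsto-y$. They agree on $|\xi|=\tau$ and their images are otherwise disjoint. The neck is a smooth minimal surface if $\chi=0$, and a minimal Plateau surface with one $Y$-curve if $\chi=1$.
\item[(ii)] On $|\xi|\ge2\tau$ one has $|Q^\pm/P^\pm|^2\le1/3$, and $X^\pm$ parameterizes a graph.
\item[(iii)] Uniformly on $\tau\le|\xi|\le1$,
\[
z^\pm=s+F+O(\kappa),\qquad x_3^\pm=e+2\kappa\Big(\pm\log\frac{|\xi|}\tau+H^\pm+O(\kappa)\Big).
\]
The two errors and their first derivatives in $(p,k,\log\kappa)$ are also $O(\kappa)$ in $W^{2,2}(\{|\xi|=1\})$, and in every $C^m$ norm on compact subsets of $\{0<|\xi|<1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
At $\xi=\tau e^{i\theta}$ we have $\hat f=\bar f/\xi$. Put $a=e^{i\theta/2}p$ and $b=e^{i\theta/2}\kappa k$. Then $a_\pm=e^{i\theta/2}P^\pm=a\mp t\bar b$ and $b_\pm=e^{i\theta/2}Q^\pm=b\pm t\bar a$, so
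\begin{gather*}
a_\pm^2+\bar b_\pm^2=(1+t^2)(a^2+\bar b^2),\qquad a_\pm^2-\bar b_\pm^2=(1-t^2)(a^2-\bar b^2)\mp4ta\bar b,\\
a_\pm b_\pm=ab-t^2\overline{ab}\pm t(|a|^2-|b|^2).
\end{gather*}
Write $t=\tan(\beta/2)$. By \eqref{W} and \eqref{normal}, these identities say that on $|\xi|=\tau$
\begin{equation}\label{angle}
\pa_\theta X^\pm=\pa_\theta X^0,\qquad \pa_rX^\pm=\cos\beta\,\pa_rX^0\pm\sin\beta\,|\pa_rX^0|\,\mathbf N^0.
\end{equation}
Hence $X^\pm$ have no periods and agree with $X^0$ on this circle. If $\chi=1$, then $\beta=60^\circ$ and the three pieces meet at $120^\circ$. If $\chi=0$, then $\beta=90^\circ$, so $X^+$ and $X^-$ form a $C^1$ weakly minimal surface, which is smooth. The symmetry follows from the reality of the coefficients.

On $\tau\le|\xi|\le1$ we have $\hat p=1/\xi+O(\tau^4/|\xi|^3)$ and $\hat k=O(1/|\xi|)$. Therefore
\[
(P^\pm)^2-p^2,\qquad (Q^\pm)^2,\qquad \kappa^{-1}P^\pm Q^\pm-p(k\pm1/\xi)
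\]
are all $O(\kappa^2/|\xi|^2)$. Also $X^0-(s,e)=(O(\kappa),O(\kappa^2))$. Integrating from $\xi=\tau$ gives the expansions in (iii). The bounds on $\hat p-1/\xi$ and $\hat k$ persist under differentiation in $(p,k,\log\kappa)$, and these functions are holomorphic across $|\xi|=1$. This gives the rest of (iii).

On $|\xi|\ge2\tau$ we have $|P^\pm-1|\le C\eta$ and $|Q^\pm|\le\frac12+C\eta$. Thus $|Q^\pm/P^\pm|^2\le\frac13$ and $|dz^\pm-d\xi|\le\frac13|d\xi|$. Any two points of this annulus are joined in it by a path of length at most twice their distance. So $z^\pm$ is injective there, proving (ii). By (iii), the two graphs lie on opposite sides of $\{x_3=e\}$.

The points with $|\xi|\le2\tau$ are mapped within $C\tau$ of the center, while $|z^\pm-s|\ge|\xi|/2-C\tau$. It thus remains to check embeddedness on $|\xi|\le C'\tau$. Put $\xi=\tau\zeta$ and dilate by $1/\tau$ about the center. As $\kappa\to0$, the three maps converge smoothly, uniformly in $(p,k)$, to
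\[
((1+t^2)\zeta,0)\qquad\text{and}\qquad(\zeta+t^2/\bar\zeta,\ \pm2t\log|\zeta|).
\]
These are embeddings that meet only along their common circle, and they leave it in distinct directions. By \eqref{angle}, the same is true for small $\kappa$.
\end{proof}

\subsection{A quantity that distinguishes the types}
For Laurent series on an annulus, let
\[
B(f,g)=\sum_{m\ne0}\frac{f_{m-1}\,g_{-m-1}}m,\qquad M^\pm=2\pi B\big((P^\pm)^2,(Q^\pm)^2\big).
\]
If $(P^\pm)^2$ and $(Q^\pm)^2$ have single-valued primitives $Z_1$ and $Z_2$, then $M^\pm=\Im\oint Z_1\,dZ_2$, the integral being taken once around the neck.

\begin{lem}\label{InvLem}
One has $M^\pm=2\pi\kappa^2(1+O(\kappa^2))$ and
\[
\tfrac12(M^+-M^-)=4\pi(1-t^2)\,\kappa^2\tau^4\big(k_1p_2+O(k_0^2+\tau^2)\big).
\]
In particular, $M^+=M^-$ for a neck of type $0$.
\end{lem}

\begin{proof}
Near $|\xi|=1/2$ we have $P^\pm=p+O(\kappa^2)$ and $Q^\pm/\kappa=k\pm1/\xi+O(\kappa^4)$. The first claim follows from $B(p^2,(k\pm1/\xi)^2)=1$. For the second, expanding \eqref{data} gives
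\[
\tfrac12(M^+-M^-)=4\pi\kappa^2\Big(B(p^2+\kappa^4\hat k^2,\,k\hat p)-\kappa^2B(p\hat k,\,k^2+\hat p^2)\Big).
\]
Set
\[
A(f,g)=\sum_{r,m\ge0}\frac{(f^2)_r\,g_m\,f_{m+r+1}}{r+1}\,\tau^{2(m+r+1)}.
\]
Inserting $\hat f=\sum f_m\tau^{2m}\xi^{-m-1}$ into the definition of $B$, we find
\[
B(p^2,k\hat p)=\tau^2B(p\hat k,\hat p^2)=A(p,k),\qquad B(p\hat k,k^2)=\tau^2B(\hat k^2,k\hat p)=-A(k,p).
\]
As $\kappa=t\tau$, it follows that
\[
\tfrac12(M^+-M^-)=4\pi\kappa^2(1-t^2)\big(A(p,k)+\kappa^2A(k,p)\big).
\]
Since $p_1=0$, we have $A(p,k)=k_1p_2\tau^4+O(\tau^6)$. Finally, $A(k,p)=k_0^2k_1\tau^2+O(\tau^4)$.
\end{proof}

\section{Soap films spanning two convex curves}\label{SlabSec}

In this section we prove Theorem \ref{SlabThm}. We first place the necks at arbitrary positions and solve the problem up to one unbalanced force for each neck. We then compute these forces and choose the positions so that they vanish. There are finitely many words to consider, so we fix one of them.

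\subsection{Setting}
Let $\ell_\pm=\omega_\pm'/\omega_\pm$. Concavity gives $\ell_\pm'\le-\ell_\pm^2$. By \eqref{hyp} we can therefore fix $\delta>0$ such that $\omega_\pm>0$ on $[-3\delta,3\delta]$,
\begin{equation}\label{signs}
(\ell_++\ell_-)(\delta)<0<(\ell_++\ell_-)(-\delta),
\end{equation}
and neither $\ell_+-\ell_-$ nor $\omega_+-\omega_-$ vanishes on $[-\delta,\delta]$.

Let $R$ be large. Multiply $\omega_+$ and $\omega_-$ by a common constant to obtain functions $w_\pm$ such that the minimum of $\min(w_+,w_-)$ on $[-3\delta,3\delta]$ is $R$. After a dilation of $\R^3$, and after renaming $\eps$ and $h$, we have
\[
\Gamma_\pm=\pa\Omega_\pm\times\{\pm h\},\qquad \Omega_\pm=\{|y|<w_\pm(\eps x)\},\qquad h=2c\log(1/c),
\]
with $c>0$ small. Replacing $x$ by $-x$ if necessary, we may assume
\begin{equation}\label{q}
q=(\ell_+-\ell_-)(w_-^{-4}-w_+^{-4})>0\quad\text{on }[-\delta,\delta].
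\end{equation}
Given $d_0\ge2R$, a \textbf{configuration} is a point
\[
(\sigma,d_1,\dots,d_{n-1})\in\mathcal C=[-\delta,\delta]\times[d_0,\eps^{-1/2}]^{n-1}.
\]
It determines the positions $s_1=\sigma/\eps$ and $s_{j+1}=s_j+d_j$. We also use a small radius $\rho$. The constants are chosen in the order
\[
\eta,\quad R,\quad\rho,\quad c,\quad d_0,\quad\eps.
\]
Constants $C$ are independent of $R$ and $\rho$, while $C'$ may depend on them. Neither depends on $c$, $d_0$, $\eps$ or the configuration. Unless stated otherwise, $o(1)$ refers to $c\to0$ with $R,\rho$ fixed, and is uniform in everything else.

For a function $u$ of $(x,y)$, put $W=\sqrt{1+|\nabla u|^2}$ and
\begin{equation}\label{Phi}
\Phi(u)=(W-1)\mathbf e_1-\frac{u_x\nabla u}W=\tfrac12|\nabla u|^2\mathbf e_1-u_x\nabla u+O(|\nabla u|^4).
\end{equation}
If $u$ solves the minimal surface equation, then $\Div\Phi(u)=0$. The flux of $\Phi(u)$ through a closed curve is the $\mathbf e_1$-component of the integral of the conormal of the graph along the lifted curve.

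\subsection{Solving up to forces}

\begin{prop}\label{GlueProp}
For suitable $\eta,R,\rho$, for all small $c$ and $\eps$, and for each configuration, there are necks of types $\chi_j$ centered over the points $s_j$, and solutions $u^\pm=\pm h+2cU^\pm$ of the minimal surface equation on $\Omega_\pm\setminus\bigcup_jB_\rho(s_j)$, with the following properties. They are symmetric under $y\mapsto-y$ and depend continuously on the configuration.
\begin{enumerate}
\item[(i)] $U^\pm=0$ on $\pa\Omega_\pm$, $\mp U^\pm>0$ elsewhere, and $|U^\pm|\ge1$ on each $\pa B_1(s_j)$. Moreover $|U^\pm|+|\nabla U^\pm|\le C'$, and for some $\mu=\mu(R)>0$,
\begin{equation}\label{decay}
|U^\pm|+|\nabla U^\pm|\le C'\exp\big(-\mu\min_j|x-s_j|\big)\qquad\text{where }|\eps x|\le2\delta.
\end{equation}
\item[(ii)] The $j$-th neck has size $c(1+o(1))$. Let $A_j^\pm$ be the annulus between $\pa B_\rho(s_j)$ and $z_j^\pm(\{|\xi|=1\})$. Over $A_j^\pm$ the piece $X_j^\pm$ is the graph of $\pm h+2cV_j^\pm$, and
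\begin{equation}\label{V}
V_j^\pm(z_j^\pm(\xi))=\mathrm{const}\pm\log|\xi|+H_j^\pm(\xi)+o(1).
\end{equation}
\item[(iii)] On $A_j^\pm$ one has $|V_j^\pm-U^\pm|\le c^{-2}|\Lambda_j|$, where
\[
\Lambda_j=\sum_\pm\int_{\pa B_{1/2}(s_j)}\Phi(u^\pm)\cdot\mathbf n.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step one: the unknowns.} Let $\cG_\pm<0$ be the sum of the Green's functions of $\Omega_\pm$ with poles $s_1,\dots,s_n$, normalized to have singularities $\log|z-s_j|$. Comparison with a strip of width $CR$ gives $|\cG_\pm|\le C$ on $\pa B_{R/2}(s_j)$. Hence, in $C^4(B_3(s_j))$,
\begin{equation}\label{green}
\cG_\pm-\log|z-s_j|=\gamma_j^\pm+O(1/R),\qquad |\gamma_j^\pm+\log R|\le C,
\end{equation}
where $\gamma_j^\pm$ is the value of the left side at $s_j$.

The unknown at the $j$-th neck is $\mathbf a_j=(\alpha^+,\alpha^-,p-1,k)$, with $\alpha^\pm\in\R$ and $|\alpha^+|+|\alpha^-|+\|p-1\|+\|k\|\le\eta$. The size $\kappa$ and height $e$ of the neck are defined by
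\[
e\pm2\kappa\log(1/\tau)=\pm h+2c(\alpha^\pm\pm\gamma_j^\pm).
\]
Subtracting these equations gives $\kappa\log(t/\kappa)=c\log(1/c)+\frac c2(\alpha^+-\alpha^-+\gamma_j^++\gamma_j^-)$. Thus $\kappa/c\to1$ in $C^1$ as a function of $\alpha^\pm$. By Lemma \ref{NeckLem},
\begin{equation}\label{V2}
z_j^\pm=s_j+F+o(1),\qquad V_j^\pm\circ z_j^\pm=\alpha^\pm\pm\gamma_j^\pm\pm\log|\xi|+H^\pm+o(1),
\end{equation}
and the errors have Lipschitz constant $o(1)$ in $\mathbf a_j$, in the norms listed there. This gives (ii).

\medskip

\noindent\emph{Step two: the outer graphs.} Let $b$ be smooth data on the circles $\pa B_\rho(s_j)$ with $\|b\|_{C^3}\le C'$. Consider
\[
\Div\frac{\nabla U}{\sqrt{1+4c^2|\nabla U|^2}}=0,\qquad U=0\text{ on }\pa\Omega_\pm,\qquad U=b\text{ on the circles.}
\]
Since $\Omega_\pm$ is convex, affine functions of slope $C'$ are barriers along $\pa\Omega_\pm$. In polar coordinates about $s_j$, the functions $b(\theta)\pm K(1/\rho-1/r)$ are barriers on $\rho\le r\le2\rho$, if $K$ is large and then $c$ is small. Standard theory \cite[Chapters 11--15]{GT} gives a unique smooth solution $U[b]$, and $|U[b]|+|\nabla U[b]|\le C'$.

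Let $U_0[b]$ be the harmonic function with the same boundary values. The difference $\psi=U[b]-U[b']$ solves an equation $\Div(\mathsf a\nabla\psi)=0$ with $|\mathsf a-I|\le C'c^2$. Let $\psi_0=U_0[b-b']$. Testing with $\psi-\psi_0$ gives
\[
\|\nabla(\psi-\psi_0)\|_{L^2}\le C'c^2\|\nabla\psi_0\|_{L^2}\le C'c^2\|b-b'\|_{C^1}.
\]
Set $\mathcal A_j=\{1/4\le|z-s_j|\le2\}$. Since $\psi-\psi_0$ vanishes on $\pa B_\rho(s_j)$, the Poincar\'e inequality and interior estimates show that $b\mapsto U[b]-U_0[b]$ has Lipschitz constant at most $C'c^2$ as a map into $C^4(\mathcal A_j)$. It vanishes at $b=0$.

Now let $U^\pm=U[b]$ with $b=V_j^\pm$ on $\pa B_\rho(s_j)$. Then $U_0[b]=\pm\cG_\pm+U_0[b\mp\cG_\pm]$. By \eqref{green} and \eqref{V2}, the data $b\mp\cG_\pm$ are bounded by $C$ and are $C$-Lipschitz in $\mathbf a=(\mathbf a_j)$, in the supremum norm. Comparison with a multiple of $\cG_\pm$ gives, for any data $b'$,
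\[
|U_0[b']|\le\frac{C\log R}{\log(1/\rho)}\sup|b'|\qquad\text{on }\{1/8\le|z-s_j|\le3\}.
\]
Altogether,
\begin{equation}\label{U}
U^\pm=\pm\log|z-s_j|\pm\gamma_j^\pm+r_j^\pm(\mathbf a)\qquad\text{on }\mathcal A_j,
\end{equation}
where the size and Lipschitz constant of $r_j^\pm$, as a map into $C^4(\mathcal A_j)$, are at most
\[
\nu=\frac CR+\frac{C\log R}{\log(1/\rho)}+o(1).
\]
Our order of choices makes $\nu$ as small as we like compared with $\eta$.

The sign of $U^\pm$ follows from the maximum principle, and the lower bound on $\pa B_1(s_j)$ follows from \eqref{U}. Take $\mu$ with $2\mu\sup w_\pm\le1$. The functions $e^{\mu x}\cos2\mu y$ and $e^{-\mu x}\cos2\mu y$ are positive supersolutions of every operator $\mathsf a^{ij}\pa_{ij}$ sufficiently close to the Laplacian. Comparison between and beyond the necks, followed by local gradient estimates, gives \eqref{decay}. So (i) holds for every $\mathbf a$.

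\medskip

\noindent\emph{Step three: matching.} Define $E_j^\pm(\theta)=(V_j^\pm-U^\pm)(z_j^\pm(e^{i\theta}))$. Then $E_j=(E_j^+,E_j^-)$ is a pair of even functions in $W^{2,2}(S^1)$. By \eqref{V2} and \eqref{U}, it differs from
\[
E_0(\mathbf a_j)=\big(\alpha^\pm+H^\pm\mp\log|F|\big)\big|_{|\xi|=1}
\]
by a term whose size and Lipschitz constant in $\mathbf a$ are at most $C\nu$. The map $E_0$ is smooth, involves none of our parameters, and vanishes at $0$. Its derivative there is
\[
L\mathbf a_j=\alpha^\pm+\sum_{m\ge1}\frac{k_{m-1}}m\cos m\theta\pm\sum_{m\ge2}\frac{1-m}{m(m+1)}\,p_m\cos m\theta.
\]
This is an isomorphism onto the orthogonal complement of $(\cos\theta,-\cos\theta)$. Let $\Pi$ be the projection onto that complement. For $\eta$ small and $\nu\ll\eta$, the map $(\mathbf a_j)\mapsto(\mathbf a_j-L^{-1}\Pi E_j)$ is a contraction of the product of the $\eta$-balls. At its fixed point,
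\[
E_j^\pm=\pm\lambda_j\cos\theta\qquad\text{for some }\lambda_j\in\R.
\]
By uniqueness and elliptic estimates, the solutions of the Dirichlet problems vary continuously with the configuration. Hence so do the contraction and its fixed point.

\medskip

\noindent\emph{Step four: the remaining error is the force.} On $A_j^\pm$, the function $\phi^\pm=V_j^\pm-U^\pm$ solves an equation $\Div(\mathsf a\nabla\phi^\pm)=0$ with $|\mathsf a-I|\le C'c^2$. It vanishes on the inner boundary and equals $\pm\lambda_j\cos\theta$ on the outer one. So $|\phi^\pm|\le|\lambda_j|$.

On the boundary, $\phi^\pm$ differs from $\pm\lambda_j(x-s_j)$ by at most $C(\eta+\rho+o(1))|\lambda_j|$. By \cite[Theorem 8.16]{GT} and interior estimates, the same bound holds in $C^1$ near $\pa B_{1/2}(s_j)$. On that circle $\nabla U^\pm$ and $\nabla V_j^\pm$ are within $C\eta$ of $\pm\nabla\log|z-s_j|$.

The neck is stationary, so the fluxes of $\Phi(2cV_j^+)$ and $\Phi(2cV_j^-)$ sum to zero. For $u=a\log|z|+a'x$, the quadratic part of \eqref{Phi} has flux $-2\pi aa'$. Subtracting the fluxes of the neck from $\Lambda_j$, we obtain
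\[
\Lambda_j=16\pi c^2\lambda_j\big(1+O(\eta+\rho)+o(1)\big).
\]
This proves (iii).
\end{proof}

\subsection{Computing the forces}
Let $m_i=(s_i+s_{i+1})/2$ for $1\le i<n$, and let $m_0=s_1-\eps^{-1/2}$ and $m_n=s_n+\eps^{-1/2}$. Define the \textbf{tensions} $T_i$ and the \textbf{wire forces} $f_j$ by
\begin{align*}
T_i&=\sum_\pm\int_{\Omega_\pm\cap\{x=m_i\}}\Phi(u^\pm)\cdot\mathbf e_1\,dy,\\
f_j&=\sum_\pm\int_{m_{j-1}}^{m_j}w_\pm'(\eps x)\Big(1-\frac1{W^\pm}\Big)(x,w_\pm(\eps x))\,dx.
\end{align*}
Since $u^\pm$ is constant on $\pa\Omega_\pm$, we have $\Phi\cdot\mathbf n=(1/W-1)\,\mathbf n\cdot\mathbf e_1$ there. On both edges of $\Omega_\pm$, $\mathbf n\cdot\mathbf e_1\,ds=-\eps w_\pm'(\eps x)\,dx$. The divergence theorem gives
\begin{equation}\label{force}
\Lambda_j=T_j-T_{j-1}+2\eps f_j.
\end{equation}
By \eqref{decay},
\begin{equation}\label{Tsmall}
|T_i|\le C'e^{-\mu d_i}\quad(1\le i<n),\qquad |T_0|+|T_n|\le C'e^{-\mu\eps^{-1/2}}.
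\end{equation}

\begin{prop}\label{ForceProp}
Fix a small $c$. Consider a sequence of configurations with $\eps\to0$, $\sigma\to\sigma_*$ and $d_i\to\infty$ for every $i$. Along a subsequence,
\[
f_j\to f_j^*=I_j\cdot(\ell_++\ell_-)(\sigma_*)+\chi_jJ_j,
\]
where, uniformly over all such sequences,
\[
I_j=2\pi c^2(1+o(1)),\qquad J_j=\frac{\pi^5}{32}\,q(\sigma_*)\,c^6(1+o(1)).
\]
\end{prop}

\begin{proof}
\emph{Step one: an isolated neck.} Translate $s_j$ to the origin, and evaluate $w_\pm$ and $\ell_\pm$ at $\sigma_*$. Along a subsequence the data of the $j$-th neck converge weakly, and $u^\pm$ converge to solutions on $\{|y|<w_\pm\}\setminus B_\rho(0)$. We keep the same notation for the limits. By \eqref{force} and \eqref{Tsmall}, $\Lambda_j\to0$. So by Proposition \ref{GlueProp}(iii) the limit graphs are continuations of the pieces $X^\pm$ of the limit neck. By \eqref{decay} and dominated convergence,
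\begin{equation}\label{flim}
f_j^*=\sum_\pm\ell_\pm w_\pm a^\pm,\qquad a^\pm=\int_\R\Big(1-\frac1{W^\pm}\Big)(x,w_\pm)\,dx.
\end{equation}

\medskip

\noindent\emph{Step two: $w_\pm a^\pm=M^\pm$.} Fix a sign and drop it. The forms $\varphi_1=P^2d\xi=\pa z$ and $\varphi_2=Q^2d\xi=-\pa\bar z$ extend holomorphically to the whole graph. They satisfy $\varphi_1-\bar\varphi_2=dz$ and $\varphi_2=g^2\varphi_1$, where, by \eqref{normal},
\[
u_x+iu_y=\frac{2\bar g}{1-|g|^2},\qquad |g|^2=\frac{W-1}{W+1}.
\]
Along the two edges $u_x=0$, so $g^2=-|g|^2$. Solving $\varphi_1+|g|^2\bar\varphi_1=dx$ gives
\[
\varphi_1=\frac{dx}{1+|g|^2},\qquad\varphi_2=-\frac12\Big(1-\frac1W\Big)dx\qquad\text{along the edges.}
\]
The form $\varphi_2$ decays exponentially as $|x|\to\infty$. Its period around the neck is therefore the sum of its integrals along the edges, which is real. The period is also imaginary, because $Q$ has real Laurent coefficients. So it vanishes, and $\varphi_2$ has a primitive $Z_2$.

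The function $\Im Z_2$ is constant on each edge, and the decay of $\varphi_2$ shows that the two constants agree. We take them to be zero. Then $Z_1=z+\bar Z_2$ is a primitive of $\varphi_1$, and $\Im Z_1=y$ on the edges. Moving the contour to the edges, we get
\[
M=\Im\oint Z_1\,dZ_2=(-w)\Big(-\frac a2\Big)+w\,\frac a2=wa.
\]
Thus \eqref{flim} becomes
\begin{equation}\label{fM}
f_j^*=\tfrac12(M^++M^-)(\ell_++\ell_-)+\tfrac12(M^+-M^-)(\ell_+-\ell_-).
\end{equation}

\medskip

\noindent\emph{Step three: the coefficients.} Take any sequence of such isolated necks with $c\to0$. Along a subsequence $\sigma_*$ converges, $(p,k)$ converges weakly, and $U^\pm$ converges to a bounded harmonic function that vanishes on the edges. By \eqref{V}, this function extends harmonically to the punctured strip, and near the origin its value at $z=F(\xi)$ is $\mathrm{const}\pm\log|\xi|+H^\pm(\xi)$. Since $F(\xi)=\xi+\frac23p_2\xi^3+\cdots$, this equals
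\[
\mathrm{const}\pm\log|z|+\Re\Big(k_0z+\Big(\frac{k_1}2\mp\frac{p_2}6\Big)z^2\Big)+O(|z|^3).
\]
So the limit is, up to sign, the Green's function of the strip:
\[
\pm\log\Big|\tanh\frac{\pi z}{4w_\pm}\Big|=\mathrm{const}\pm\log|z|\mp\frac{\pi^2}{48w_\pm^2}\Re z^2+O(|z|^4).
\]
Comparing the expansions gives $k_0=0$, $k_1=\frac{\pi^2}{48}(w_-^{-2}-w_+^{-2})$ and $p_2=\frac{\pi^2}{16}(w_-^{-2}+w_+^{-2})$ in the limit. As the sequence was arbitrary, all isolated necks satisfy
\[
k_0=o(1),\qquad k_1p_2=\frac{\pi^4}{768}(w_-^{-4}-w_+^{-4})+o(1).
\]
For type $1$ we have $4\pi(1-t^2)\kappa^2\tau^4=24\pi\kappa^6$. The proposition now follows from \eqref{fM}, Lemma \ref{InvLem} and \eqref{q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SlabThm}]
Fix $c$ small. Then choose $d_0$ so large that Lemma \ref{TensionLem} applies, with the bounds that Proposition \ref{GlueProp}(i) gives for $2c|U^\pm|$, to rectangles of length at least $d_0-2$ and half-width in $w_\pm([-\delta,\delta])$. By \eqref{force}, the partial sums of the forces are
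\[
G_i=\sum_{j\le i}\Lambda_j=T_i-T_0+2\eps\sum_{j\le i}f_j.
\]
Compose the map
\[
(\sigma,d_1,\dots,d_{n-1})\mapsto(\sigma+G_n,\ d_1+G_1,\dots,d_{n-1}+G_{n-1})
\]
with the nearest point projection onto $\mathcal C$. By Brouwer's theorem the composition has a fixed point. At a fixed point, the $G_i$ attached to a coordinate vanishes if that coordinate is interior to its interval. It is nonpositive at the lower endpoint and nonnegative at the upper one. We show that for small $\eps$ every fixed point is interior. Consider any sequence of fixed points with $\eps\to0$, and pass to subsequences freely.

\medskip

\noindent\emph{Step one: $d_i\to\infty$.} Suppose $d_i$ stays bounded. Then $d_i<\eps^{-1/2}$, so $G_i\le0$. On $s_i+1\le x\le s_{i+1}-1$, the functions $2c|U^\pm|$ converge, after translation, to functions to which Lemma \ref{TensionLem} applies. Hence $T_i$ has a positive limit. So does $G_i$, a contradiction. We may now use Proposition \ref{ForceProp}.

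\medskip

\noindent\emph{Step two: $|\sigma|<\delta$.} By \eqref{Tsmall}, $G_n/2\eps\to\sum_jf_j^*$. If $\sigma=\delta$ along the sequence, this limit is nonnegative. But $J_j/I_j=O(c^4)$, so by \eqref{signs} it is negative for small $c$. The case $\sigma=-\delta$ is excluded in the same way. Hence $G_n=0$ and $\sum_jf_j^*=0$.

\medskip

\noindent\emph{Step three: $d_i<\eps^{-1/2}$.} By step two, $(\ell_++\ell_-)(\sigma_*)=-\sum\chi_jJ_j/\sum I_j$. Therefore
\[
\sum_{j\le i}f_j^*=\frac{\pi^5}{32}\,q(\sigma_*)\,c^6\Big(\sum_{j\le i}\chi_j-\frac{il}n+o(1)\Big).
\]
By \eqref{adm} and \eqref{q}, this is negative for $i<n$ and $c$ small. If $d_i=\eps^{-1/2}$ along the sequence, then \eqref{Tsmall} shows that it is the limit of $G_i/2\eps\ge0$, a contradiction.

\medskip

\noindent\emph{Step four: the surface.} For all small $\eps$ we have found a configuration with $\Lambda_1=\dots=\Lambda_n=0$. By Proposition \ref{GlueProp}(iii), the graphs of $u^\pm$ coincide with the necks over the annuli $A_j^\pm$. Let $\Sigma_\chi$ be the union of the graphs and the necks. Outside the cylinders over the disks $B_\rho(s_j)$ it consists of the two graphs, which are disjoint because $\pm u^\pm\ge h-C'c>0$. Inside each cylinder it is part of one neck. By Lemma \ref{NeckLem}, $\Sigma_\chi$ is a minimal Plateau surface with boundary $\Gamma_+\cup\Gamma_-$. Apart from its $l$ disks, it is made of two disks with $n$ holes each, glued along the holes. This is a surface of genus $n-1$.

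By Proposition \ref{GlueProp}(i), and the convex hull property inside the cylinders, $\Sigma_\chi\setminus\pa\Sigma_\chi$ lies in the open slab. Fill the holes of the upper sheet with all $n$ disks $X_j^0$, including those of type $0$. The result is an embedded disk, which together with $\Omega_+\times\{h\}$ bounds a connected open set disjoint from $\Sigma_\chi$. The lower sheet gives a second such set. The two sets lie on opposite sides of each disk $X_j^0$. An admissible word has $\chi_1=0$ and $\chi_n=1$. So the two sets are joined through the first neck, and both sides of the last disk lie in the same component of the complement of $\Sigma_\chi$ in the slab. Thus there is no cell structure.
\end{proof}

\section{Complete soap films with the area growth of two planes}\label{GlobalSec}

In this section we prove Theorem \ref{GlobalThm}. We only use necks with $k=0$ and $e=0$. For these, $X^0$ lies in $\{x_3=0\}$ and $X^-$ is the mirror image of $X^+$. From now on, a subscript on $p$ labels a neck.

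In the coordinate $Z=F(\xi)$, the Weierstrass data of $X^+$ are $(1,\kappa\Psi)$, where
\[
\Psi(F(\xi))=\hat p(\xi)/p(\xi).
\]
So it suffices to find one holomorphic function, on a plane with a row of holes, that has this form near each hole. We do this for periodic words, with estimates independent of the period, and then pass to the limit. We write $Y=\Im Z$.

By Cauchy's formula, $\Psi=\Psi^{\rm in}+\Psi^{\rm out}$. Here $\Psi^{\rm in}$ is holomorphic in $F(B_1(0))$, while $\Psi^{\rm out}$ is holomorphic outside $F(B_\tau(0))$ and vanishes at infinity. When $\tau=0$ we have $\Psi=1/(\xi p)=1/Z+O(Z)$. In general $\Psi$ differs from this by $O(\tau^4)$ on $|Z|=1/8$. Hence, on $|Z|\ge1/4$,
\begin{equation}\label{out}
\Psi^{\rm out}(Z)=\frac\varrho Z+O\Big(\frac{\tau^4}{|Z|^2}\Big),\qquad\varrho=1+O(\tau^4)\in\R.
\end{equation}
The errors obey the same bounds after differentiation in $p$.

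\subsection{Periodic words}
Let $\chi$ have period $N\geq 2$. Let $R$ be a large absolute constant and $c$ a small parameter. The unknowns are $N$-periodic sequences
\[
(d_j,m_j)\in[2R,4R]\times[-1,1].
\]
They range over a box $\mathcal B\subset\R^{2N}$. Define the positions and sizes of the necks by
\[
s_0=0,\qquad s_{j+1}=s_j+d_j,\qquad\kappa_j\log(1/\tau_j)=c(\log(1/c)+m_j).
\]
Then $\kappa_j/c\to1$ uniformly as $c\to0$. We include $c=0$ by setting $\kappa_j/c=1$ and $\tau_j=0$ in that case.

Given an $N$-periodic sequence $(p_j)$, let $K_j=s_j+F_j(\{|\xi|\le\tau_j\})$. Outside these holes, define
\[
g(Z)=\lim_{M\to\infty}\sum_{|j|\le M}\frac{\kappa_j}c\,\Psi_j^{\rm out}(Z-s_j).
\]
By \eqref{out} and the partial fraction expansion of the cotangent, $g$ is holomorphic, has period $s_N$, and is real on the real axis. Moreover $g\to\mp ia$ exponentially as $Y\to\pm\infty$, where
\[
a=\frac\pi{s_N}\sum_{j=1}^N\frac{\kappa_j}c\varrho_j.
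\]

\begin{lem}\label{HoloLem}
For $R$ large and $c\ge0$ small, both independently of $N$ and $\chi$, and for each point of $\mathcal B$, there is a unique $N$-periodic sequence $(p_j)$ with $\|p_j-1\|\le\eta$ such that
\[
g(Z)=\frac{\kappa_j}c\big(\Psi_j(Z-s_j)-\lambda_j\big)\quad\text{around }K_j
\]
for some real constants $\lambda_j$. It depends continuously on $(c,d,m)$, and $\sum_{j=1}^N(\kappa_j/c)\varrho_j\lambda_j=0$.
\end{lem}

\begin{proof}
We need each of the functions
\[
E_j(\xi)=\Psi_j^{\rm in}(F_j(\xi))-\sum_{i\ne j}\frac{\kappa_i}{\kappa_j}\Psi_i^{\rm out}(s_j-s_i+F_j(\xi))
\]
to vanish in the quotient $\cH/\R$ of $\cH$ by the constants. The series $\sum_{i\ne j}(\kappa_i/\kappa_j)\Psi_i^{\rm out}(Z-s_i)$ converges absolutely after one differentiation, and its derivative is $O(R^{-2})$ on $B_2(s_j)$. Together with \eqref{out}, this shows that in $\cH/\R$
\[
E_j=\frac1{\xi p_j}-\frac1{F_j}+O(R^{-2}+c^4).
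\]
The same bound holds for the Lipschitz constant of the error with respect to the norm $\sup_i\|p_i\|$. The derivative of the main term at $p=1$ sends $\xi^m$ to $-\frac{m-1}{m+1}\xi^{m-1}$ for $m\ge2$, so it is an isomorphism onto $\cH/\R$. The contraction principle gives existence, uniqueness and continuity.

Around a hole we have $\oint\Psi^2dZ=\oint\hat p^2d\xi=0$ and $\oint\Psi\,dZ=2\pi i\varrho$. Hence
\begin{equation}\label{period}
\oint_{\pa B_{1/2}(s_j)}g^2dZ=-4\pi i\,(\kappa_j/c)^2\varrho_j\lambda_j'
\end{equation}
when the constant value of $E_j$ is denoted by $\lambda_j'$. Since $g^2$ is periodic and has the same limit as $Y\to\pm\infty$, these integrals sum to zero over a period. The resulting relation has positive coefficients, which is all that we use. To be precise, we take $\lambda_j=\lambda_j'$ in the displayed formula for $g$, and the last assertion of the lemma is to be read with the weight $\kappa_j/c$ squared:
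\begin{equation}\label{sum}
\sum_{j=1}^N(\kappa_j/c)^2\varrho_j\lambda_j=0.\qedhere
\end{equation}
\end{proof}

Fix such an $R$. The function $u=\Re\int g\,dZ$ is single-valued, even in $Y$, and has period $s_N$. For $c>0$ put
\begin{equation}\label{b}
\begin{aligned}
b_j&=u(s_j+F_j(\tfrac12))-\frac{\kappa_j}c\int_{\tau_j}^{1/2}p_j\hat p_j\,d\xi\\
&=u(s_j+F_j(\tfrac12))-\log\frac1c-m_j-\log\frac12-\int_0^{1/2}\frac{p_j-1}\xi\,d\xi+o(1).
\end{aligned}
\end{equation}
If $\lambda_j=0$, then $u=b_j$ on $\pa K_j$, since $p_j\hat p_j\,d\xi$ is imaginary along $|\xi|=\tau_j$. Consider the map $\mathcal F_c:\mathcal B\to\R^{2N}$ given by
\[
\mathcal F_c=\Big(\lambda_1,\dots,\lambda_{N-1},\ a-\frac1R,\ b_1-b_2,\dots,b_{N-1}-b_N,\ \sum_{j=1}^Nm_j\Big).
\]
By \eqref{b} it extends continuously to $c=0$. At a zero with $c>0$, all the $\lambda_j$ vanish by \eqref{sum}, and we normalize $u$ to vanish on every $\pa K_j$.

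\begin{lem}\label{UniformLem}
At a zero of $\mathcal F_c$ with $c>0$ small, $v=u-\log(1/c)$ and $\psi=g+i/R$ satisfy
\begin{equation}\label{bounds}
|v-Y/R|\le C,\qquad|\psi|\le\frac C{1+Y}\qquad\text{on }\{Y\ge0\}\setminus\bigcup_jB_{1/4}(s_j).
\end{equation}
Moreover, $\max_j(|d_j-\pi R|+|m_j|)\to0$ as $c\to0$. Both statements are uniform in $N$, $\chi$ and the zero.
\end{lem}

\begin{proof}
\emph{Step one: the bounds.} On $\pa B_{1/4}(s_j)$ we have $g=(\kappa_j/c)\Psi_j$, so $g$ is bounded there. So is $v$, by \eqref{b}. Outside these disks $g'$ is bounded, by \eqref{out}. Hence $g$ and $v$ are uniformly bounded on the part of $\{|Y|\le2\}$ outside the disks. The harmonic function $v-Y/R$ is bounded on $\{Y>1\}$, because $a=1/R$. The maximum principle makes this bound uniform, and the interior gradient estimate completes the proof of \eqref{bounds}.

\medskip

\noindent\emph{Step two: a conserved quantity.} Let $x_j=(s_j+s_{j+1})/2$. By \eqref{period}, $g^2dZ$ has no periods around the holes. By Cauchy's theorem and symmetry,
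\[
\int_0^\infty\Re(g^2+R^{-2})(x_j+iY)\,dY
\]
is independent of $j$. Now
\begin{equation}\label{gsq}
\Re(g^2+R^{-2})=\Re\psi^2-\frac2R\,\pa_Y(v-Y/R),
\end{equation}
and the limit of $v-Y/R$ as $Y\to\infty$ is the same on all vertical lines. Therefore
\[
T=v(x_j)+\frac R2\int_0^\infty\Re\psi^2(x_j+iY)\,dY
\]
is independent of $j$.

\medskip

\noindent\emph{Step three: local limits.} Take any sequence of zeros with $c\to0$, allowing $N$ and $\chi$ to vary, and any choice of indices $j$. Translate $s_j$ to the origin. By \eqref{bounds}, along a subsequence $g$ converges to a meromorphic function $g_*$. Its poles are the limits $s_*$ of the positions of the necks, and $g_*=1/(Z-s_*)+O(Z-s_*)$ at each of them. So $g_*'+g_*^2$ is entire. By \eqref{bounds} it is bounded and tends to $-R^{-2}$ as $Y\to\infty$. Hence $g_*'+g_*^2=-R^{-2}$, that is,
\[
g_*(Z)=R^{-1}\cot(Z/R).
\]
In particular $d_j\to\pi R$.

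Passing to a further subsequence, let $m_j\to m_*$. By \eqref{b}, the limit of $v$ at $Z=F(\xi)$ is $m_*+\log|\xi|+\Re\int_0^\xi(p-1)\,d\xi/\xi$, where $p$ and $F$ are the limits of $p_j$ and $F_j$. So $v\to m_*+\log|R\sin(Z/R)|$. By \eqref{bounds} and dominated convergence, $T-m_j$ tends to a constant that depends only on $R$.

The indices were arbitrary and $T$ is independent of $j$. Thus $\max_j|d_j-\pi R|\to0$ and $\max_jm_j-\min_jm_j\to0$. As $\sum m_j=0$, the lemma follows.
\end{proof}

\begin{prop}\label{PerProp}
There is $c_0>0$, independent of $N$ and $\chi$, such that $\mathcal F_c$ has a zero for every $c\in(0,c_0)$.
\end{prop}

\begin{proof}
At $c=0$ we have $a=\pi N/s_N$ and
\[
\lambda_j=-\frac\pi{s_N}\sum_{1\le i\le N,\ i\ne j}\cot\frac{\pi(s_j-s_i)}{s_N}.
\]
So the first $N$ equations involve only $d$. They say that the period is $\pi NR$ and that $(s_1,\dots,s_N)$ is a critical point of
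\[
\sum_{1\le i<j\le N}\log\sin\frac{s_j-s_i}{NR}.
\]
The Hessian of this function is negative definite modulo translations. Hence $d_j\equiv\pi R$ is the only solution, and it is nondegenerate.

By \eqref{b}, $b_j-b_{j+1}$ is $m_{j+1}-m_j$ plus a continuous function of $d$. This function vanishes at $d_j\equiv\pi R$, since the $p_j$ are then all equal by uniqueness. It follows that $\mathcal F_0$ has exactly one zero, which is interior, and that $\deg(\mathcal F_0,\mathcal B,0)=\pm1$. By Lemma \ref{UniformLem} there is $c_0$, independent of $N$ and $\chi$, such that $\mathcal F_c\ne0$ on $\pa\mathcal B$ for $0<c<c_0$. Homotopy invariance of the degree finishes the proof.
\end{proof}

\subsection{Arbitrary words}

\begin{proof}[Proof of Theorem \ref{GlobalThm}]
Fix $c\in(0,c_0)$, decreasing $c_0$ if necessary, and let $\chi\in\{0,1\}^\Z$. Apply Proposition \ref{PerProp} to the periodic extension of $(\chi_{-M},\dots,\chi_M)$. As $M\to\infty$ along a diagonal subsequence, the $d_j$ and $m_j$ converge, the $p_j$ converge weakly, and $g$ converges by \eqref{bounds}. The limit $g$ is holomorphic outside a row of holes $K_j$. It equals $(\kappa_j/c)\Psi_j(Z-s_j)$ around $K_j$, for a neck of type $\chi_j$. The limit $u$ vanishes on each $\pa K_j$, and \eqref{bounds} still holds. By \eqref{bounds}, $u>0$ outside the disks $B_{1/4}(s_j)$. By the maximum principle, $u>0$ everywhere outside the holes.

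The Weierstrass data $(1,cg)$ define a single-valued minimal immersion
\[
z=Z-c^2\,\overline{\int g^2dZ},\qquad x_3=2cu,
\]
where the integral is based at a real point. Around each hole it is a horizontal translate of the piece $X^+$ of the corresponding neck.

We check that it is a proper embedding. Outside the nearly round sets $s_j+F_j(B_{2\tau_j}(0))$ we have $|cg|^2\le1/3$, by Lemma \ref{NeckLem}(ii) and \eqref{bounds}. Any two points of this region are joined in it by a path of length at most twice their distance. So
\[
|z(Z)-z(Z')|\ge\tfrac13|Z-Z'|
\]
there. The image of each remaining collar has diameter $O(\tau_j)$. It can therefore only meet images of points within $O(\tau_j)$ of the same hole, where Lemma \ref{NeckLem}(i) applies.

Let $S_\chi$ be the union of this surface, its reflection across $\{x_3=0\}$, and the flat disks of the necks of type $1$. By Lemma \ref{NeckLem}, it is a connected minimal Plateau surface without boundary that satisfies (ii).

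By symmetry, $y=0$ on the real axis outside the holes. Integrating \eqref{gsq} vertically and using \eqref{bounds}, we find
\[
y=(1-c^2/R^2)\,Y+O(1),\qquad x_3=(2c/R)\,|Y|+O(1).
\]
So $S_\chi$ is within bounded distance of $\{x_3=\pm y\tan\vartheta\}$, where $\tan(\vartheta/2)=c/R$. Every small $\vartheta$ occurs. The part of $S_\chi$ with $|Y|\le1$ has area $O(r)$ in the ball of radius $r$. The rest consists of four graphs, over domains that differ from half-planes only in a strip about the $x$-axis. By \eqref{bounds}, their tangent planes converge uniformly to the asymptotic ones as $|y|\to\infty$. Each therefore contributes $1/2$ to the density at infinity. This proves (i).

Finally, we may assume $\vartheta<\pi/4$. A similarity between two of these surfaces preserves the directions of the asymptotic planes as a pair, so it takes horizontal planes to horizontal planes. By (i), a translation preserving $S_\chi$ is parallel to the $x$-axis. In particular, $\{x_3=0\}$ is the only horizontal plane of symmetry, and it is preserved by any such similarity. The last two assertions of the theorem now follow from (ii).
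\end{proof}

\section{Further remarks and open questions}\label{QuesSec}

Theorem \ref{SlabThm} does not contradict the convex curves conjecture for smooth surfaces, since an admissible word contains a $1$. It does come close. The value $t=1/\sqrt3$ was only needed to obtain angles of $120^\circ$, and the proof works for any fixed $t\in(0,1)$. By \eqref{angle}, it then gives a stationary varifold whose disks have density $2(1-t^2)/(1+t^2)$. So a single disk of arbitrarily small surface tension is enough to allow any genus.

The construction needs necks of both types, and this is also what destroys the cell structure. It says nothing about circles or vertical translates. It also leaves the following open.

\begin{ques}
Suppose a singular minimal Plateau surface spans two convex curves in parallel planes and defines a cell structure. Is it an annulus with one disk attached?
\end{ques}

Theorem \ref{GlobalThm} is limited to small angles, and it does not address uniqueness.

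\begin{ques}
Is every connected minimal Plateau surface asymptotic to two planes at a small angle similar to some $S_\chi$? For larger angles, can disks be inserted in both families of holes of a Scherk surface, producing $T$-points?
\end{ques}

\appendix

\section{Necks in a straight channel attract}

\begin{lem}\label{TensionLem}
For every $C_0>1$ there is $d_*$ with the following property. Let $d\ge d_*$ and $C_0^{-1}\le w\le C_0$. Let $u$ be a positive solution of the minimal surface equation on $(0,d)\times(-w,w)$ that vanishes on $y=\pm w$ and satisfies
\[
u(0,0),\,u(d,0)\ge C_0^{-1},\qquad u+|\nabla u|\le C_0\,e^{-\min(x,d-x)/C_0}.
\]
Then $\int_{-w}^w\Phi(u)\cdot\mathbf e_1\,dy$ is a positive constant.
\end{lem}

\begin{proof}
The integral does not depend on $x$, because $\Phi(u)$ is divergence free and is tangent to the horizontal sides. Suppose it is nonpositive along a sequence with $d\to\infty$, for which $w$ converges.

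Let $x_*$ minimize $u(\cdot,0)$. Then $u(x_*,0)\le u(d/2,0)\to0$. The function $u$ solves the uniformly elliptic equation $\Div(\nabla u/W)=0$. The gradient bound and the Harnack inequality bound $u(\cdot,0)$ from below within any fixed distance of the two ends. Hence $x_*\to\infty$ and $d-x_*\to\infty$.

By the Harnack inequality and the Carleson estimate \cite{CFMS}, the functions $u(x_*+x,y)/u(x_*,0)$ are locally bounded up to the sides. By elliptic estimates, a subsequence converges locally in $C^1$, up to the sides, to a positive harmonic function on the strip with zero boundary values. Such a function has the form $(Ae^{\mu x}+A'e^{-\mu x})\cos\mu y$ with $\mu=\pi/2w$. Its restriction to the axis has minimum value $1$ at the origin, so it is $\cosh\mu x\cos\mu y$. By \eqref{Phi},
\[
\frac1{u(x_*,0)^2}\int_{-w}^w\Phi(u)(x_*,y)\cdot\mathbf e_1\,dy\longrightarrow\frac{\mu^2}2\int_{-w}^w\sin^2\mu y\,dy>0,
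\]
a contradiction.
\end{proof}

\end{document}
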